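\documentclass[10pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\trdeg}{trdeg}

\numberwithin{equation}{subsection}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Differentially algebraic power series modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Christol's theorem for non-linear differential equations: if a power series with $p$-integral coefficients satisfies an algebraic differential equation of order $d$, then the $p$-kernel of its reduction modulo $p$ has transcendence degree at most $d$. This bound is attained for every $d$, and it can be refined in terms of the $p$-curvature of the linearised equation. We also prove gap theorems modulo $p$ with optimal orders of growth. For example, no differentially algebraic integer sequence is odd exactly at the Fibonacci numbers, and none is congruent to the Thue--Morse sequence modulo an odd prime.
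\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generating series that satisfy functional equations often have very structured reductions modulo primes. By a theorem of Christol \cite{Christol, CKMR}, a series $\sum a_nx^n\in\FF_p[[x]]$ is algebraic over $\FF_p(x)$ exactly when its \emph{$p$-kernel}
\[
\Big\{\sum_{n\geq0}a_{p^mn+r}\,x^n \;:\; m\geq0,\ 0\leq r<p^m\Big\}
\]
is a finite set. This applies to reductions of algebraic series and of diagonals of rational functions \cite{Furstenberg, DL}. It also applies to reductions of solutions of linear differential equations with a strong Frobenius structure \cite{ChristolElements, VM}.

Much less is known for \emph{differentially algebraic} series, that is, solutions of non-linear equations $P(x,f,f',\dots,f^{(d)})=0$. Motivated by the susceptibility of the Ising model, Guttmann, Jensen, Maillard and Pantone \cite{GJMP} raised the problem of understanding their reductions, and found many examples where these are algebraic. Algebraicity fails in general. The series $\sum x^{n^2}$ satisfies an equation of order three, by Jacobi, and its reduction is transcendental for odd $p$. One would therefore like to know what replaces Christol's theorem in this class.

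The obvious approach is to reduce the differential equation modulo $p$, but by itself this gives no restriction, since \emph{every} series in characteristic $p$ satisfies $f^{(p)}=0$. The only general obstruction that we know of is a criterion of Garrabrant and Pak, which is used in \cite{PS}. It says that an integer series is not differentially algebraic if the indices $n_1<n_2<\cdots$ of its odd coefficients meet every class modulo every power of $2$ and satisfy $n_{i+1}/n_i\to\infty$.

In this article we show that finiteness of the $p$-kernel should be replaced by finiteness of its transcendence degree. This holds for every equation and every prime. A quantitative form of the same statement weakens both hypotheses of the Garrabrant--Pak criterion.

\begin{remark}
Several results in characteristic zero are related to ours. Sibuya and Sperber \cite{SS} bound the $p$-adic growth of the coefficients of differentially algebraic series, and Lipshitz and Rubel \cite{LR} prove a gap theorem for them. Adamczewski, Dreyfus and Hardouin \cite{ADH} show that a differentially algebraic solution of a linear Mahler equation is rational. The last two results use exact information about the coefficients, so they do not apply to a series that is only known modulo $p$.
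\end{remark}

\subsection{Statement of main results}

Fix a prime $p$ and put $\theta=x\,d/dx$. The \emph{order} of $f\in\ZZ_p[[x]]$ is the transcendence degree of $\QQ_p(x,f,\theta f,\theta^2f,\dots)$ over $\QQ_p(x)$. It is finite if and only if $f$ is differentially algebraic, and it is then the least order of an algebraic differential equation for $f$. We write $\bar f\in\FF_p[[x]]$ for the reduction of $f$.

\subsubsection{The $p$-kernel}

For $g\in\FF_p[[x]]$, let $\kappa(g)\in\ZZ_{\geq0}\cup\{\infty\}$ be the transcendence degree over $\FF_p(x)$ of the field generated by the $p$-kernel of $g$. By Christol's theorem, $\kappa(g)=0$ if and only if $g$ is algebraic.

\begin{theoremx}\label{ThmA}
If $f\in\ZZ_p[[x]]$ has order $d$, then $\kappa(\bar f)\leq d$. For every $d\geq0$, equality holds for some series of order $d$ with coefficients in $\QQ\cap\ZZ_p$.
\end{theoremx}

The bound can be improved when the equation has good reduction. Suppose that $P\in\ZZ_p[x,y_0,\dots,y_d]$ vanishes at $(x,f,\dots,\theta^df)$. Let $c_i\in\FF_p[[x]]$ be the reduction of $(\partial P/\partial y_i)(x,f,\dots,\theta^df)$, and assume that $c_d\neq0$. For an integer series and its minimal equation, this excludes only finitely many primes. The linearised equation modulo $p$ defines a module
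\[
M=\FF_p((x))[\theta]\,\big/\,\FF_p((x))[\theta]\cdot(c_d\theta^d+\dots+c_0)
\]
of dimension $d$ over $\FF_p((x))$. The operator $\theta^p-\theta$ acts linearly on $M$ and is called the \emph{$p$-curvature}.

\begin{theoremx}\label{ThmB}
In this situation, $\kappa(\bar f)$ is at most the algebraic multiplicity of $0$ as an eigenvalue of the $p$-curvature. In particular, $\bar f$ is algebraic if the $p$-curvature is invertible.
\end{theoremx}

\subsubsection{Gaps modulo $p$}

Our next result concerns the positions of the coefficients that are prime to $p$.

\begin{theoremx}\label{ThmC}
Let $f=\sum a_nx^n\in\ZZ_p[[x]]$ be differentially algebraic. Let $n_1<n_2<\cdots$ be the positive integers $n$ with $p\nmid a_n$, and suppose that there are infinitely many of them.
\begin{enumerate}
\item If $\liminf n_{i+1}/n_i>1$, then the $n_i$ meet only $O(m)$ residue classes modulo $p^m$ as $m\to\infty$.
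\item Suppose that there is an integer $C\geq1$ such that, for all large $m$, the first $p^{Cm}$ of the $n_i$ meet at least $p^m$ classes modulo $p^{Cm}$. Then there is a constant $K$, depending only on $C$ and the order of $f$, such that $n_{i^2}\leq i^Kn_i$ for infinitely many $i$.
\end{enumerate}
\end{theoremx}

Part (1) contains the Garrabrant--Pak criterion. It replaces superexponential growth by exponential growth, and all $p^m$ classes by superlinearly many. Part (2) excludes every regular rate of growth that is faster than polynomial, provided that the $n_i$ are sufficiently spread out in $\ZZ_p$. Linear growth does occur in (1), and polynomial growth of every degree occurs in (2); see \S\ref{SecOptimal}.

\subsubsection{Mahler equations}

Theorem \ref{ThmA} also restricts series that have no large gaps.

\begin{theoremx}\label{ThmD}
Let $k\geq2$ be prime to $p$. Suppose that $g=\sum a_nx^n\in\FF_p[[x]]$ satisfies $g(x^k)-cg(x)\in\FF_p(x)$ for some $c\in\FF_p^\times$. Then $g$ is the reduction of a differentially algebraic series if and only if $g$ is algebraic. In that case $\sum_{p\nmid n}a_nx^n$ is rational.
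\end{theoremx}

\begin{corollary*}
Let $(a_n)$ be a sequence of integers whose generating series is differentially algebraic.
\begin{enumerate}
\item The set $\{n\geq1:p\nmid a_n\}$ is not the set of positive Fibonacci numbers. Nor is it the set of powers of an integer $b\geq2$ prime to $p$.
\item If $p$ is odd, then $(a_n)$ is not congruent modulo $p$ to the Thue--Morse sequence.
\end{enumerate}
\end{corollary*}

\begin{remark}
Outside the class in Theorem \ref{ThmD}, we obtain necessary conditions only, and we do not characterise the reductions of differentially algebraic series. For instance, we cannot decide whether $\sum x^{6^n}\in\FF_2[[x]]$ is such a reduction. Our results also leave open whether the Ising susceptibility is differentially algebraic.
\end{remark}

\subsection{Method of proof}

We differentiate in characteristic zero and reduce afterwards. If $\phi\in\QQ[t]$ takes integer values on $\ZZ$, then $\phi(\theta)f$ has integral coefficients and lies in the differential field generated by $f$. Integer-valued polynomials approximate all continuous functions on $\ZZ_p$, including the indicator functions of residue classes. So, up to Frobenius and powers of $x$, the whole $p$-kernel of $\bar f$ lifts to this one field. This gives Theorem \ref{ThmA}. The $p$-adic interpolation of $\theta$ is an idea from the theory of $p$-adic modular forms. It is used by Katz \cite{Katz}, and Graham, Pilloni and Rodrigues Jacinto \cite{GPR} develop it for nearly overconvergent forms. We need only its most elementary form.

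For Theorem \ref{ThmB} we use that $\theta^p-\theta$ is $p$-adically contracting on $\ZZ_p[[x]]$. Each direction in which the $p$-curvature is invertible then yields a relation that $f$ satisfies to arbitrarily high $p$-adic precision. We conclude by counting lengths, as in the proof of Abhyankar's inequality \cite{Abhyankar}.

For Theorem \ref{ThmC} we keep track of degrees. The indicator function of a class modulo $p^m$ needs fewer than $p^m$ derivatives, and differential polynomials in $f$ span spaces of polynomial growth, as is standard in transcendence theory. Leading exponents turn this into a bound for sumsets. Theorem \ref{ThmD} follows from Theorem \ref{ThmA} and a version in characteristic $p$ of the Ostrowski--Kolchin lemma on algebraically dependent primitives \cite{Kolchin}.

\subsection{Notation}

\begin{itemize}
\item For $g=\sum a_nx^n\in\FF_p[[x]]$ and a class $r$ modulo $p^m$, we put $g_{r,m}=\sum_{n\equiv r\ (p^m)}a_nx^n$. These are the \emph{parts of $g$ of level $m$}.
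\item For $Q\in\QQ_p[x,y_0,\dots,y_d]$ we write $Q[f]=Q(x,f,\dots,\theta^df)$. The degree of a polynomial is its total degree.
\item For a finite set $A\subset\ZZ$ and $D\geq1$, we write $DA$ for the set of sums of $D$ elements of $A$, with repetitions allowed.
\item We use freely that a series in $\FF_p[[x]]$ is rational if and only if its coefficients are eventually periodic. In particular, the parts of a rational series are rational, and $g(x^k)$ is rational if and only if $g$ is.
\end{itemize}

\section{Lifting the \texorpdfstring{$p$}{p}-kernel}

In this section we prove Theorem \ref{ThmA}.

\subsection{Integer-valued polynomials in \texorpdfstring{$\theta$}{theta}}

For $g=\sum a_nx^n\in\FF_p[[x]]$ and $0\leq r<p^m$ we have
\[
g_{r,m}=x^r\Big(\sum_{n\geq0}a_{p^mn+r}x^n\Big)^{p^m}.
\]
Hence $\kappa(g)=\trdeg_{\FF_p(x)}\mathcal K(g)$, where $\mathcal K(g)\subset\FF_p((x))$ is the field generated over $\FF_p(x)$ by the parts of $g$ of all levels.

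\begin{definition}
For $0\leq r<p^m$, put
\[
\phi_{r,m}(t)=\binom{t+p^m-1-r}{p^m-1}\in\QQ[t].
\]
This is an integer-valued polynomial of degree $p^m-1$.
\end{definition}

\begin{lemma}\label{LemLift}
Modulo $p$, the function $\phi_{r,m}\colon\ZZ_p\to\ZZ_p$ is the indicator function of $r+p^m\ZZ_p$. Consequently, for $f\in\ZZ_p[[x]]$, the series $\phi_{r,m}(\theta)f$ lies in $\ZZ_p[[x]]$ and reduces to $\bar f_{r,m}$.
\end{lemma}

\begin{proof}
Let $N\geq0$ be an integer. By Lucas's theorem, $\binom N{p^m-1}$ is congruent to $1$ modulo $p$ if the last $m$ digits of $N$ in base $p$ all equal $p-1$, and to $0$ otherwise. This proves the first claim on $\ZZ_{\geq0}$, and it extends to $\ZZ_p$ by continuity. The second claim follows from $\phi(\theta)\sum a_nx^n=\sum\phi(n)a_nx^n$.
\end{proof}

\begin{proposition}\label{PropUpper}
If $f\in\ZZ_p[[x]]$ has order $d$, then $\kappa(\bar f)\leq d$.
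\end{proposition}

\begin{proof}
Take any $d+1$ parts of $\bar f$, and let $h_0,\dots,h_d\in\ZZ_p[[x]]$ be their lifts from Lemma \ref{LemLift}. These lie in $\QQ_p(x,f,\theta f,\dots)$. So $Q(x,h_0,\dots,h_d)=0$ for some non-zero polynomial $Q$ over $\QQ_p$. After scaling, $Q$ has coefficients in $\ZZ_p$ and is non-zero modulo $p$. Its reduction is an algebraic relation among the given parts over $\FF_p(x)$.
\end{proof}

\subsection{Sharpness}

The following independence statement is known \cite{AMP}. We include its short proof.

\begin{lemma}\label{LemBinomial}
Let $\beta_1,\dots,\beta_s\in\ZZ_p$ be distinct. Then the sequences $\big(\binom{\beta_i}j\bmod p\big)_{j\geq0}$ are linearly independent over $\FF_p$. If $\alpha_1,\dots,\alpha_d\in\ZZ_p$ and $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\QQ$, then the reductions of the series $(1+x)^{\alpha_i}$ are algebraically independent over $\FF_p(x)$.
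\end{lemma}

\begin{proof}
Every integer-valued polynomial is a $\ZZ$-linear combination of the $\binom tj$. A linear relation with coefficients $\lambda_i\in\FF_p$ therefore gives $\sum_i\lambda_i\phi_{r,m}(\beta_i)=0$ in $\FF_p$ for all $r$ and $m$. Choosing a class that contains only one of the $\beta_i$ shows that each $\lambda_i$ vanishes.

For the second claim, the monomials in $1+x$ and the $(1+x)^{\alpha_i}$ are series $(1+x)^\beta$ with distinct exponents $\beta$. Their reductions are linearly independent over $\FF_p$ by the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Proposition \ref{PropUpper}, it remains to construct examples of equality. We may assume that $d\geq1$.

Choose a monic polynomial of degree $d+1$ over $\ZZ$ that has Galois group $S_{d+1}$ and has all its roots $\alpha_0,\dots,\alpha_d$ in $\ZZ_p$. Such a polynomial exists by the Chinese remainder theorem. Indeed, one takes it $p$-adically close to $t(t-1)\cdots(t-d)$, and prescribes its factorisation modulo finitely many other primes to force the Galois group.

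Consider the Galois-equivariant map from $\QQ^{d+1}/\QQ(1,\dots,1)$ to $\overline\QQ/\QQ$ that sends the $i$-th basis vector to $\alpha_i$. It is non-zero and its source is irreducible, so it is injective. Thus $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\QQ$.

Put $f=\sum_{i=0}^d(1+x)^{\alpha_i}$. Its coefficients lie in $\QQ\cap\ZZ_p$, and its order is at most $d$ because $\sum\alpha_i\in\ZZ$. Since $\binom\theta j=\frac{x^j}{j!}\frac{d^j}{dx^j}$, we have
\[
\Big(\frac{1+x}x\Big)^j\binom\theta jf=\sum_{i=0}^d\binom{\alpha_i}j(1+x)^{\alpha_i}\qquad(j\geq0).
\]
If $p^m>j$, then $\binom nj\bmod p$ depends only on $n\bmod p^m$. So the reduction of the left-hand side lies in $\mathcal K(\bar f)$. By the first part of Lemma \ref{LemBinomial}, the reduction of each $(1+x)^{\alpha_i}$ lies in $\mathcal K(\bar f)$. By the second part, $\kappa(\bar f)\geq d$. Proposition \ref{PropUpper} now shows that both $\kappa(\bar f)$ and the order of $f$ equal $d$.
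\end{proof}

\section{The \texorpdfstring{$p$}{p}-curvature bound}

In this section we prove Theorem \ref{ThmB}.

\subsection{The vector field of an equation}\label{SecField}

Let $P\in\ZZ_p[x,y_0,\dots,y_d]$ satisfy $P[f]=0$. Put
\[
\partial=x\frac\partial{\partial x}+\sum_{i<d}y_{i+1}\frac\partial{\partial y_i},\qquad S=\frac{\partial P}{\partial y_d},\qquad\mathcal D=S\,\partial-(\partial P)\frac\partial{\partial y_d}.
\]
Then $\mathcal DP=0$. Applying $\theta$ to $P[f]=0$ gives $S[f]\,\theta^{d+1}f=-(\partial P)[f]$. Hence
\begin{equation}\label{EqField}
S[f]\cdot\theta(Q[f])=(\mathcal DQ)[f]\qquad\text{for all }Q\in\QQ_p[x,y_0,\dots,y_d].
\end{equation}

For the rest of this section we assume that $S[f]\not\equiv0\pmod p$, and we let $\nu$ be the multiplicity of $0$ as an eigenvalue of the $p$-curvature on $M$. Let $\mathcal V$ be the localisation of $\ZZ_p[[x]]$ at the prime ideal $(p)$. It is a discrete valuation ring with residue field $\FF_p((x))$, and it is stable under $\theta$.

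Let $R$ be the localisation of $\ZZ_p[x,y_0,\dots,y_d]/(P)$ at the kernel of $Q\mapsto\overline{Q[f]}$. Write $\mm$ for its maximal ideal. Evaluation at $f$ gives a local homomorphism
\[
\iota\colon R\to\mathcal V.
\]
The element $S$ is a unit of $R$, so $S^{-1}\mathcal D$ is a derivation of $R$. We denote it by $\theta$ as well. By \eqref{EqField} it commutes with $\iota$, and hence it preserves $\mm$.

The residue field of $R$ is $F=\FF_p(x,\bar f,\dots,\theta^d\bar f)$. It is contained in $\mathcal K(\bar f)$, because each $\theta^i\bar f$ is a linear combination of parts of level one. Put $e=\trdeg_{\FF_p(x)}F$. As $S$ is a unit, $R$ is a local ring of a smooth $\ZZ_p$-scheme of relative dimension $d+1$. Therefore $\bar R=R/pR$ is regular of dimension $d-e$, and $R$ is regular of dimension $d-e+1$.

\subsection{Approximate relations}

Put $\Psi=\theta^p-\theta$. This operator vanishes on $\FF_p((x))$ and is $\ZZ_p$-linear on $\mathcal V$. So
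\begin{equation}\label{EqContract}
\Psi^n(\mathcal V)\subset p^n\mathcal V\qquad(n\geq0).
\end{equation}
On $\bar R$ it is a derivation with image in the maximal ideal $\bar\mm$. It therefore acts $F$-linearly on $\bar\mm/\bar\mm^2$.

\begin{lemma}\label{LemConormal}
There is a $\Psi$-stable subspace $W\subset\bar\mm/\bar\mm^2$ of dimension $d-\nu$ on which $\Psi$ is invertible.
\end{lemma}

\begin{proof}
Put $N=\Omega_{\bar R/\FF_p}\otimes_{\bar R}F$. Since $\FF_p$ is perfect, there is an exact sequence
\[
0\to\bar\mm/\bar\mm^2\to N\to\Omega_{F/\FF_p}\to0.
\]
The derivation $\theta$ acts compatibly on its terms by the Lie derivative. In characteristic $p$ the Leibniz rule gives
\[
\Psi(a\,db)=\Psi(a)\,db+a\,d(\Psi b).
\]
So $\Psi$ is $F$-linear on $N$, it kills $dx$, and it vanishes on $\Omega_{F/\FF_p}$.

The line $F\,dx$ is stable under $\theta$. The quotient $N/F\,dx$ has generators $dy_i=\theta^i(dy_0)$ for $0\leq i\leq d$, and the single relation $\sum c_i\,dy_i=0$. Its base change to $\FF_p((x))$ is therefore $M$. It follows that $\Psi$ has exactly $d-\nu$ non-zero eigenvalues on $N$, counted with multiplicity, and hence also on $\bar\mm/\bar\mm^2$. We take $W$ to be the image of a high power of $\Psi$ on $\bar\mm/\bar\mm^2$.
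\end{proof}

For $n\geq0$, let $J_n=\iota^{-1}(p^n\mathcal V)$.

\begin{proposition}\label{PropLength}
Put $b=\nu-e+1$. For every $n\geq1$, the length of $R/J_n$ is at most $n^b$.
\end{proposition}

\begin{proof}
Lemma \ref{LemConormal} gives $d-\nu\leq d-e$, so $b\geq1$. Let $z_1,\dots,z_{d-\nu}\in\mm$ lift a basis of $W$. The elements $\Psi^nz_i$ also lift a basis of $W$, so they form part of a regular system of parameters of $R$. Hence
\[
R_n=R/(\Psi^nz_1,\dots,\Psi^nz_{d-\nu})
\]
is a regular local ring of dimension $b$.

By \eqref{EqContract} each $\Psi^nz_i$ lies in $J_n$. Also $\mm^n\subset J_n$, since $\iota$ is local. So $R/J_n$ is a quotient of $R_n/\mm^nR_n$, whose length is $\binom{n+b-1}b\leq n^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $g_1,\dots,g_t$ be parts of $\bar f$ that are algebraically independent over $F$. We must show that $t\leq\nu-e$.

Let $\phi_1,\dots,\phi_t$ be the corresponding polynomials from Lemma \ref{LemLift}. Choose $s\geq1$ such that all the $p^s\phi_i$ have coefficients in $\ZZ_p$, and put $u_i=(p^s\phi_i)(\theta)y_0\in R$. Then $p^{-s}\iota(u_i)$ is integral and reduces to $g_i$.

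For $j\geq0$, the map $u\mapsto\overline{p^{-j}\iota(u)}$ is an $F$-linear injection $J_j/J_{j+1}\to\FF_p((x))$. For a multi-index $\mu$ with $s|\mu|\leq j$, it sends $p^{j-s|\mu|}u_1^{\mu_1}\cdots u_t^{\mu_t}$ to $g_1^{\mu_1}\cdots g_t^{\mu_t}$. These monomials are linearly independent over $F$. The length of $R/J_n$ is therefore at least
\[
\sum_{j<n}\binom{\lfloor j/s\rfloor+t}t\gg n^{t+1}.
\]
Comparing with Proposition \ref{PropLength} as $n\to\infty$ gives $t+1\leq b$, as required.
\end{proof}

\begin{example}
The generating series $f=x+x^2+4x^3+27x^4+\cdots$ of connected chord diagrams satisfies $2f\,\theta f-f^2-f+x=0$. For odd $p$, the module $M$ has a basis vector on which $\theta$ acts by
\[
a=\frac{1+2\bar f-2\theta\bar f}{2\bar f}=\frac1{2x}+\cdots.
\]
The $p$-curvature is $a^p+\theta^{p-1}a-a$, which has a pole of order $p$ and so is non-zero. Hence $\kappa(\bar f)=0$.
\end{example}

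\section{Growth and gaps}

In this section we prove Theorem \ref{ThmC}. Throughout, $f\in\ZZ_p[[x]]$ has finite order $d$.

\subsection{Products of parts}

The following is a quantitative companion to Theorem \ref{ThmA}.

\begin{proposition}\label{PropGrowth}
There is a constant $C_0$ with the following property. For all $m\geq0$ and $D\geq1$, the products of $D$ parts of $\bar f$ of level $m$ span an $\FF_p$-vector space of dimension at most $C_0(Dp^m)^{d+1}$.
\end{proposition}

\begin{proof}
Choose a non-zero $P\in\ZZ_p[x,y_0,\dots,y_d]$ of least degree $\delta$ with $P[f]=0$. It involves $y_d$, because $d$ is the least order of an equation for $f$. In the notation of \S\ref{SecField} we thus have $S\neq0$, and $S[f]\neq0$ by the minimality of $\delta$. We make no assumption on $S[f]$ modulo $p$.

Define $Q_0=y_0$ and $Q_{j+1}=S\,\mathcal DQ_j-2jQ_j\,\mathcal DS$. By \eqref{EqField} and induction,
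\[
\theta^jf=Q_j[f]/S[f]^{2j},\qquad\deg Q_j\leq1+2j\delta.
\]
Put $J=p^m-1$ and $T=D(1+2J\delta)$. Let $h$ be a product of $D$ of the lifts $\phi_{r,m}(\theta)f$. Then $S[f]^{2JD}h=Q[f]$ for a polynomial $Q$ over $\QQ_p$ of degree at most $T$.

Consider polynomials of degree at most $T$ in $d+2$ variables, modulo the multiples of $P$. The dimension of this space is the number of monomials whose degree lies in $(T-\delta,T]$. This is at most
\[
\delta(T+1)^{d+1}\leq\delta(2\delta Dp^m)^{d+1}.
\]
So the products $h$ span a $\QQ_p$-vector space of at most this dimension. Finally, elements of $\ZZ_p[[x]]$ whose reductions are linearly independent over $\FF_p$ are linearly independent over $\QQ_p$. We may take $C_0=\delta(2\delta)^{d+1}$.
\end{proof}

\begin{definition}
Let $A_m$ be the set of $x$-adic orders of the non-zero parts of $\bar f$ of level $m$. Thus $A_m$ consists of the least exponent of $\bar f$ in each class modulo $p^m$ that contains one. In particular, $A_m\subset A_{m+1}$.
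\end{definition}

\begin{corollary}\label{CorSumset}
For all $m\geq0$ and $D\geq1$, one has $|DA_m|\leq C_0(Dp^m)^{d+1}$.
\end{corollary}

\begin{proof}
Each element of $DA_m$ is the $x$-adic order of a product of $D$ parts of level $m$. Non-zero series with distinct $x$-adic orders are linearly independent, so Proposition \ref{PropGrowth} applies.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}

Subtracting a constant from $f$ does not change its order. So we may assume that the exponents of $\bar f$ are exactly the $n_i$.

\subsubsection{Lacunary exponents}

Under the hypothesis of part (1), there is an integer $t\geq1$ such that $n_{i+t}\geq2n_i$ for all $i$. Take every $t$-th element of $A_m$ in increasing order, starting with the smallest. This gives a subset of size $u\geq|A_m|/t$ in which each element exceeds the sum of all the smaller ones. Its subset sums are therefore distinct. Corollary \ref{CorSumset} with $D=\lceil u/2\rceil$ gives
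\[
\frac{2^u}{u+1}\leq\binom uD\leq|DA_m|\leq C_0(up^m)^{d+1}.
\]
Hence $u=O(m)$. Since $|A_m|$ is the number of classes modulo $p^m$ met by the $n_i$, this proves part (1).

\subsubsection{Well-spread exponents}

Now assume the hypothesis of part (2). Put $r=2d+3$ and $K=C(2C)^r+1$. Suppose, for a contradiction, that $n_{i^2}>i^Kn_i$ for all large $i$.

Let $m$ be large, and put $m_j=(2C)^jm$ for $0\leq j\leq r$. By hypothesis, $A_{Cm_j}$ contains at least $p^{m_j}$ of the first $p^{Cm_j}$ exponents. So it contains an exponent $b_j=n_{i_j}$ with
\[
p^{m_j}\leq i_j\leq p^{Cm_j}.
\]
In particular $i_{j+1}\geq i_j^2$. Put $L=Cm_r$ and $D=p^L$. All the $b_j$ lie in $A_L$, and
\[
b_{j+1}\geq n_{i_j^2}>p^{Km}b_j\geq(D+1)b_j\qquad(0\leq j<r).
\]
It follows that $D(b_0+\dots+b_j)<b_{j+1}$. Hence the sums $\sum_jt_jb_j$ with integers $0\leq t_j\leq D$ are pairwise distinct. Counting those with $\sum_jt_j=D$, and applying Corollary \ref{CorSumset}, we obtain
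\[
\frac{D^r}{r!}\leq\binom{D+r}r\leq|DA_L|\leq C_0D^{2d+2}.
\]
This is impossible for large $m$, which proves part (2). \qed

\subsection{Optimality}\label{SecOptimal}

\begin{lemma}\label{LemAlgLift}
Every algebraic series in $\FF_p[[x]]$ is the reduction of an algebraic series in $\ZZ[[x]]$.
\end{lemma}

\begin{proof}
By \cite{Furstenberg}, such a series is the diagonal of a rational power series in two variables over $\FF_p$. Lift its numerator and denominator to $\ZZ$, so that the denominator has constant term $1$. The diagonal of the lift has integer coefficients and the required reduction. It is algebraic, again by \cite{Furstenberg}.
\end{proof}

The series $\sum_{i\geq0}x^{p^i}$ is algebraic over $\FF_p(x)$, and its exponents meet $m+1$ classes modulo $p^m$. By Lemma \ref{LemAlgLift}, the bound $O(m)$ in Theorem \ref{ThmC}(1) cannot be replaced by $o(m)$.

For $C\geq1$, the series
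\[
g=\prod_{j\geq0}\big(1+x^{p^{Cj}}+x^{2p^{Cj}}+\dots+x^{(p-1)p^{Cj}}\big)
\]
satisfies $g=(1+x+\dots+x^{p-1})g^{p^C}$, so it is algebraic. Its first $p^m$ positive exponents are distinct modulo $p^{Cm}$, and $n_i\asymp i^C$. So polynomial growth of every degree occurs in Theorem \ref{ThmC}(2).

\section{Mahler equations}

In this section we prove Theorem \ref{ThmD} and the corollary in the introduction.

\subsection{Additive relations}

\begin{lemma}\label{LemOstrowski}
Let $\tau$ be the substitution $x\mapsto x^q$ on $\FF_p((x))$, where $q\geq2$ is an integer. Let $z_1,\dots,z_t\in\FF_p((x))$ satisfy $\tau z_i-z_i\in\FF_p(x)$, and suppose that they are algebraically dependent over $\FF_p(x)$. Then there are finitely many $\lambda_{ij}\in\FF_p$, not all zero, such that $\sum_{i,j}\lambda_{ij}z_i^{p^j}\in\FF_p(x)$.
\end{lemma}

\begin{proof}
Extend $\tau$ to $\FF_p(x)[Z_1,\dots,Z_t]$ by $\tau Z_i=Z_i+(\tau z_i-z_i)$. Then evaluation at $z=(z_1,\dots,z_t)$ commutes with $\tau$.

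Among the non-zero polynomials vanishing at $z$, choose a monic one whose leading monomial is least in the graded lexicographic order. Its image under $\tau$ vanishes at $z$ and has the same leading term. By minimality, the two polynomials are equal. So $\tau$ fixes some non-constant polynomial.

Let $\Phi$ be a non-constant $\tau$-fixed polynomial of least degree, and expand
\[
\Phi(Z+T)=\sum_\mu\Phi_\mu(Z)T^\mu.
\]
Each $\Phi_\mu$ is fixed by $\tau$, because $\tau$ acts on the variables by a translation. For $\mu\neq0$, the polynomial $\Phi_\mu$ has smaller degree than $\Phi$, so it lies in $\FF_p(x)$. The fixed field of $\tau$ in $\FF_p((x))$ is $\FF_p$, so in fact $\Phi_\mu\in\FF_p$.

Thus $\Phi(Z+T)=\Phi(Z)+A(T)$ for some $A\in\FF_p[T]$. Setting $Z=0$ gives $A=\Phi-\Phi(0)$. So $A$ is a non-zero additive polynomial, and hence has the form $\sum\lambda_{ij}T_i^{p^j}$. Finally, $\Phi(z)$ is fixed by $\tau$, so it lies in $\FF_p$. Therefore $A(z)=\Phi(z)-\Phi(0)\in\FF_p(x)$.
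\end{proof}

\subsection{Proof of Theorem \ref{ThmD}}

Fix $k$ and $c$ as in the theorem. Let $\sigma$ be the substitution $x\mapsto x^k$, and define $U$ by $U\sum a_nx^n=\sum a_{pn}x^n$. These operators commute, since $p\nmid k$. Note that $g-(Ug)^p=\sum_{p\nmid n}a_nx^n$ for $g=\sum a_nx^n\in\FF_p[[x]]$.

\begin{proposition}\label{PropDeplete}
Let $g\in\FF_p[[x]]$. If $\sigma g-cg$ is rational and $\kappa(g)<\infty$, then $g-(Ug)^p$ is rational.
\end{proposition}

\begin{proof}
Put $w=\sigma g-cg$ and fix $m\geq1$. Let $\Sigma\subset(\ZZ/p^m\ZZ)^\times$ be the set of unit classes $r$ for which $g_{r,m}$ is not rational. We have
\begin{equation}\label{EqParts}
\sigma(g_{r,m})=c\,g_{kr,m}+w_{kr,m},
\end{equation}
so $\Sigma$ is stable under multiplication by $k$.

We claim that the parts $g_{r,m}$ with $r\in\Sigma$ are algebraically independent over $\FF_p(x)$. Let $h=(p-1)p^{m-1}$, so that $c^h=1$ and $k^h\equiv1\pmod{p^m}$. Iterating \eqref{EqParts} shows that $\sigma^hg_{r,m}-g_{r,m}$ is rational. If the claim fails, then Lemma \ref{LemOstrowski} gives a rational series
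\[
\sum_{r\in\Sigma}\sum_{j\geq0}\lambda_{rj}\,g_{r,m}(x^{p^j})
\]
with some $\lambda_{rj}\neq0$. The term indexed by $(r,j)$ is supported on the class $p^jr$ modulo $p^{j+m}$. These classes are pairwise disjoint, because each $r$ is a unit. So each term is a part of a rational series, and is therefore rational. This contradicts the definition of $\Sigma$, and proves the claim.

Hence $|\Sigma|\leq\kappa(g)$. On the other hand, if $\Sigma$ is non-empty then its size is at least the order of $k$ modulo $p^m$. This order tends to infinity with $m$, so $\Sigma$ is empty for large $m$. For such $m$, the series $g-(Ug)^p=\sum_{p\nmid r}g_{r,m}$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
If $g$ is algebraic, then it is the reduction of an algebraic series by Lemma \ref{LemAlgLift}.

Conversely, suppose that $g$ is the reduction of a differentially algebraic series. Then $\kappa(g)<\infty$ by Theorem \ref{ThmA}. Put $w=\sigma g-cg$ and $g_j=U^jg$. We have
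\[
\sigma g_j-cg_j=U^jw,\qquad\kappa(g_j)\leq\kappa(g).
\]
By Proposition \ref{PropDeplete}, each $g_j-g_{j+1}^p$ is rational. The case $j=0$ is the last assertion of the theorem.

Since $w$ is rational, the set $\{U^jw:j\geq0\}$ is finite. The equation $\sigma y=cy$ has only constant solutions in $\FF_p[[x]]$, so the set $\{g_j:j\geq0\}$ is finite as well. Choose $i<j$ with $g_i=g_j$. Then $g_i-g_i^{p^{j-i}}$ is rational, so $g_i$ is algebraic. Since $g-g_i^{p^i}$ is rational, $g$ is algebraic.
\end{proof}

\subsection{Proof of the corollary}

Let $f=\sum a_nx^n$ be the generating series in the corollary.

\subsubsection{Fibonacci numbers and powers}

Both sets satisfy the growth hypothesis of Theorem \ref{ThmC}(1). An element of infinite order in $\mathrm{GL}_n(\ZZ_p)$ has order $\gg p^m$ modulo $p^m$, as one sees by taking the logarithm of a suitable power. So the powers of $b$ meet $\gg p^m$ classes modulo $p^m$.

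The same fact, applied to $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, shows that the pairs of consecutive Fibonacci numbers take $\gg p^m$ values modulo $p^m$. So the Fibonacci numbers meet $\gg p^{m/2}$ classes. Both estimates contradict Theorem \ref{ThmC}(1).

\subsubsection{The Thue--Morse sequence}

Let $p$ be odd. Suppose that $a_n\equiv t_n\pmod p$ for all $n$, where $t_n\in\{0,1\}$ is the parity of the sum of the binary digits of $n$. Then $f_1=(1-x)^{-1}-2f$ is a unit of $\ZZ_p[[x]]$, and it reduces to
\[
\sum_{n\geq0}(-1)^{t_n}x^n=\prod_{j\geq0}(1-x^{2^j}).
\]
So $\theta f_1/f_1\in\ZZ_p[[x]]$ is differentially algebraic. Its reduction is
\[
g=\sum_{n\geq1}\big(1-2^{v_2(n)+1}\big)x^n,\qquad\text{which satisfies}\qquad2g(x^2)-g(x)=\frac x{1-x}.
\]
By Theorem \ref{ThmD}, there is an integer $T\geq1$ such that $2^{v_2(n)}\equiv2^{v_2(n')}\pmod p$ whenever $n$ and $n'$ are large, prime to $p$, and congruent modulo $T$.

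Take $n=2^j$ and $n'=2^{j+1}u$, where $j$ is large and $u$ is a positive odd integer with $2u\equiv1$ modulo the odd part of $pT$. These satisfy the conditions above. We obtain $2^j\equiv2^{j+1}\pmod p$, which is absurd. \qed

\end{document}
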